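\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\mc}{\mathcal}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}

\title{Weil-Moore anima of all number rings,\\ and their homotopy groups}
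\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Weil groups come in a family. There is one for each number field and each local field, and there are quotients with restricted ramification. All of them are tied together by homomorphisms coming from field extensions, completions and reductions. Most uses of Weil groups, beginning with the Euler product of an L-function, need these homomorphisms as much as the groups themselves.

In \cite{Cl}, Clausen refined the individual members of this family. Write $\TT=\RR/\ZZ$. His main theorem produces a connected condensed anima $X_\QQ$ with fundamental group the Weil group $W_\QQ$ and with compact Hausdorff higher homotopy groups, such that $H^i(Y;\TT)=0$ for all $i\geq2$ and all finite \'etale $Y\to X_\QQ$. More generally, he attaches such a \emph{Weil-Moore anima}, unique up to isomorphism, to each class formation of the usual types. This includes the formation of a number field with ramification restricted to a nonempty set of places.

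The construction is by obstruction theory, and it leaves two matters open. The first is functoriality. Homomorphisms of Weil groups can be lifted one at a time, but the lifts need not fit into commutative diagrams. Compatible choices are made in \cite[Example 7.12]{Cl} only for the sets of places $\{\infty\}\cup\{p\leq N\}$ and the fields unramified outside them, with no uniqueness statement, and the question of going further is raised there. The second matter is the higher homotopy of $X_\QQ$. The group $\pi_2$ is found in \cite[Lemma 7.11]{Cl}, and \cite[Remark 1.5]{Cl} asks for the others.

We settle both. To state the first result we need an indexing category. Below, local fields have characteristic zero, and a local field is regarded as having exactly one place.

\begin{definition}
An object of $\mc{N}$ is a pair $(K,S)$, where $K$ is a number field or a local field and $S$ is any set of places of $K$. A morphism $(L,S')\to(K,S)$ is a continuous embedding $K\to L$ under which places outside $S'$ restrict to places outside $S$. (Number fields are discrete.)
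\end{definition}

Thus $S$ is the set of places which have been removed. We abbreviate $(K,S)$ to $K$ when $S$ consists of all places. For a local field $E$ we abbreviate $(E,\emptyset)$ to $\mc{O}_E$, even if $E$ is archimedean, and we write $\mc{O}_v$ for $\mc{O}_{K_v}$. The Weil groupoids $\WW_{K,S}\simeq BW_{K,S}$ form a functor $\WW:\mc{N}\to\on{CondAn}$, recalled in Section \ref{background}.

\begin{theorem}\label{main}
There is a functor $X:\mc{N}\to\on{CondAn}$, together with an isomorphism of functors $\tau_{\leq1}X\simeq\WW$, such that:
\begin{enumerate}
\item The group $\pi_nX_{K,S}$ is compact Hausdorff for all $(K,S)$ and all $n\geq2$.
\item If $K$ is local or $S\neq\emptyset$, then $X_{K,S}$ is a Weil-Moore anima.
\item If $K$ is a number field, $S$ is arbitrary and $v\notin S$, then the square
$$\xymatrix{X_{K_v}\ar[r]\ar[d]&X_{K,S\cup\{v\}}\ar[d]\\ X_{\mc{O}_v}\ar[r]&X_{K,S}}$$
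induces a pullback on $R\Gamma(-;A)\in\on{D}(\ZZ)$ for every compact $W_{K,S}$-module $A$.
\end{enumerate}
Any two such functors are isomorphic over $\WW$.
\end{theorem}

So both the existence and the uniqueness in Clausen's theorem hold for the whole family at once, with all higher coherences. Finite fields and the other number rings of positive characteristic can be added in exactly one way (Remark \ref{charp}).

\begin{remark}
Property 3 follows from property 2 unless $S=\emptyset$. That case corresponds to the compactification of $\on{Spec}\mc{O}_K$, and it is excluded in \cite{Cl}. There we find that $H^3(X_{K,\emptyset};\ZZ)$ is dual to the roots of unity of $K$, and that $H^i(X_{K,\emptyset};\ZZ)=0$ for $i>3$. This is the behaviour sought by Lichtenbaum \cite{Li}; for his Weil-\'etale cohomology the vanishing fails, by work of Flach \cite{Fl}. The simplest instance is
$$X_{\QQ,\emptyset}\simeq\Sigma|\RP^2|\times B\RR_{>0},$$
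where $\Sigma|\RP^2|$ is the suspension of the homotopy type of the real projective plane.
\end{remark}

We turn to homotopy groups. In Theorem \ref{general} we compute them for every Weil-Moore anima, as a functor of the identity component of the Weil group. For $\QQ$ the answer can be put in closed form. To a finite wedge of $2$-spheres $M$ we attach functorial compact Lie groups $\pi_{n+1}(M;\TT)$, which sit in exact sequences
\begin{equation}\label{uct}
0\to\pi_{n+1}M\otimes\TT\to\pi_{n+1}(M;\TT)\to(\pi_nM)_{tors}\to0.
\end{equation}
Let $M_r$ be the universal cover of the wedge of $\RP^2$ with $r$ copies of $S^2$. The Galois group $G_\RR$ acts on it by deck transformations, and collapsing the last sphere gives maps $M_{r+1}\to M_r$. Let $\Sol$ be the solenoid, the Pontryagin dual of $\QQ$. Write $\on{Ind}$ for induction of compact modules, the Pontryagin dual of continuous coinduction of discrete modules.

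\begin{theorem}\label{homotopy}
For every $n\geq2$ there is an isomorphism of compact $G_\QQ$-modules
$$\pi_nX_\QQ\simeq\on{Ind}_{G_\RR}^{G_\QQ}\Big(\varprojlim_r\pi_{n+1}(M_r;\TT)\Big)\times\on{Ind}_{1}^{G_\QQ}\big(\Sol^\NN\big).$$
As a compact group,
$$\pi_nX_\QQ\simeq\Sol^\NN\times\TT^\NN\times\prod_{m=2}^{n-1}\big((\pi_nS^m)_{tors}\big)^\NN.$$
\end{theorem}

In particular no $\pi_nX_\QQ$ vanishes. All of the torsion in the homotopy groups of spheres occurs, so those groups cannot be eliminated from the answer.

One might hope to strengthen Theorem \ref{main} in three ways: by making each individual map unique, by making the anima of all choices contractible, or by replacing $\mc{N}$ with the category of all class formations. We decide each of these.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $K$ be a number field, $S\neq\emptyset$, and $v$ a finite place. Then the lift of $\WW_{K_v}\to\WW_{K,S}$ to a map $X_{K_v}\to X_{K,S}$ is unique up to homotopy. On the other hand, the homotopy classes of lifts of $\WW_\RR\to\WW_\QQ$ form a torsor under $(\widehat{\ZZ}/\ZZ)^\NN$.
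\item The functor $X$ has uncountably many homotopy classes of automorphisms over $\WW$ and relative to $X_\RR$.
\item There is an action of $(\ZZ/3)^2$ on the Weil groupoid $\WW_\CC$ which does not lift to $X_\CC$. Hence Weil-Moore anima cannot be chosen functorially in the refined class formation.
\end{enumerate}
\end{theorem}

The uniqueness in part 1 runs against the expectation expressed around \cite[Proposition 7.9]{Cl}.

Here is an outline of the proofs, with the sources of the ideas.

\begin{enumerate}
\item The Moore anima of a torus is the fiber of the map from a wedge of $2$-spheres to its real homotopy type. This extends the description of $X_\CC$ in \cite[Examples 3.19 and 7.8]{Cl}. Real homotopy types in which $\RR$ keeps its topology were studied by Brown and Szczarba \cite{BS}. Hilton's theorem \cite{Hi} then gives the homotopy groups. To find the Galois action we filter by cross-effects, in the manner of \cite{EM} and \cite{Pi}. This reduces us to the action of $G_\QQ$ on configurations of archimedean places of $\overline{\QQ}$.

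\item Clausen observed that the squares in property 3 behave like pushouts, when they exist \cite[Lemma 8.14 and Remark 8.15]{Cl}. We turn this into a construction: we form the pushout, and then make its homotopy groups compact without changing its cohomology. The second step is a relative of Bousfield's homological localization \cite{Bo}. It reduces Theorem \ref{main} to a tower of problems about $\QQ$.

\item Each problem in the tower is governed by the cohomology of a global Weil-Moore anima relative to all of the local ones. With $\TT$-coefficients this is essentially dual to the Kottwitz complex of \cite[Remark 5.24]{Cl}. The key point is that these relative cohomology groups are \emph{compact}, because the principal ideles are discrete. Compactness kills both the obstruction at each level and the $\varprojlim^1$ obstruction in the tower.
\end{enumerate}

\section{Background on Weil-Moore anima}\label{background}

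Compact and locally compact groups are Hausdorff, and $(-)^\vee$ is Pontryagin duality. We write $A^\NN$ for a countable product and $A^{(\NN)}$ for a countable direct sum. A \emph{lattice} is a finitely generated free abelian group. Cohomology groups carry a condensed structure, and we mention it when we use it.

Following \cite{Cl}, a locally compact group $W$ is \emph{almost compact} if it has a compact normal subgroup $W^1$ with quotient $0$, $\ZZ$ or $\RR$. In the last case $W\simeq W^1\times\RR$ \cite[Lemma 3.3]{Cl}. Call a condensed anima $Y$ \emph{almost compact} if $\pi_0Y=\ast$, the group $\pi_1Y$ is almost compact, and $\pi_nY$ is compact for $n\geq2$. Call it \emph{compact} if $\pi_1Y$ is compact as well. We abbreviate $\tau_{\leq1}$ to $\tau$.

Given any $Y\to BW$ and a closed subgroup $H\subset W$, put $Y_H=Y\times_{BW}BH$. Put $Y^\circ=Y_{W^\circ}$, where $W^\circ$ is the identity component. An almost compact $Y$ with $\tau Y=BW$ is a \emph{Moore anima} if $H^i(Y^\circ;\TT)=0$ for $i\geq2$. It is a \emph{Weil-Moore anima} if in addition $W$ is the Weil group of a class formation of $\ZZ$-type, $\RR$-type or compact type in the sense of \cite[Definition 6.20]{Cl}. Every connected compact abelian group is such a Weil group, with trivial Galois group.

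We use the following results of \cite{Cl}.

\begin{enumerate}
\item[(F1)] (Lemmas 3.5 and 3.13, Proposition 3.6, Corollary 3.7.) Let $Y$ be almost compact. Then $H^i(Y;-)$ commutes with filtered colimits and takes discrete modules to discrete groups, and $H^i(Y;\TT)=H^{i+1}(Y;\ZZ)$ for $i\geq2$. If $Y$ is compact then $R\Gamma(Y;\RR)=\RR$. A cofiltered limit of compact anima is compact; its homotopy groups are the limits of those of the terms, and its cohomology with discrete coefficients is the colimit.
\item[(F2)] (Lemma 4.12.) If $X$ is a Moore anima and $n\geq1$, the $k$-invariant induces an isomorphism $(\pi_{n+1}X)^\vee\simeq H^{n+2}(\tau_{\leq n}X^\circ;\TT)$.
\item[(F3)] (Lemma 7.3, Theorem 7.6, Remarks 7.5 and 7.7.) Let $W$ be a Weil group of $\RR$-type or compact type, or the Weil group of a local or finite field. Then $W$ has a Moore anima $X$, unique up to isomorphism over $BW$. We have $H^i(X_H;\TT)=0$ for $i\geq2$ and $H$ open of finite index, and $H^i(X;A)=0$ for $i\geq3$ and every compact $W$-module $A$.
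\item[(F4)] (Proposition 7.9.) Let $X$ be as in (F3) and let $X'$ be a Weil-Moore anima. Every map $\tau X\to\tau X'$ lifts to a map $X\to X'$, and the homotopy classes of lifts form a torsor under $H^2(X;\pi_2X')$.
\end{enumerate}

We also use some generalities from \cite[Section 2]{Cl}. Pontryagin duality is exact on locally compact abelian groups viewed as condensed groups. A condensed extension of locally compact groups is locally compact. Compact abelian groups are closed in $\on{CondAb}$ under kernels, cokernels, extensions and products, and towers of them have no $\varprojlim^1$.

Since $\RR$ is contractible, an $\RR$-torsor induces an isomorphism on cohomology with discrete coefficients. So if $W/W^1\simeq\RR$, then $Y$ is a Moore anima if and only if $Y_{W^1}$ is.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A map of Moore anima which is an isomorphism on $\tau$ is an isomorphism.
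\item A cofiltered limit of compact Moore anima is a Moore anima.
\item Let $Y$ be almost compact with $\tau Y=BW$ and $W/W^\circ$ profinite. If $H^i(Y_H;\TT)=0$ for all $i\geq2$ and all open $H\subset W$, then $Y$ is a Moore anima.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from (F2) by induction on the Postnikov tower. Part 2 follows from (F1), because identity components of compact groups commute with cofiltered limits. For part 3 we may replace $Y$ by $Y_{W^1}$. Then $Y^\circ=\varprojlim_HY_H$, and (F1) applies again.
\end{proof}

For an open subgroup $H$ of a profinite group $G$, put $I_H=\ZZ[G/H]^\vee$ and $I'_H=\QQ[G/H]^\vee$. Thus $I'_H$ is the derived limit of a tower of copies of $I_H$, whose $m$-th map is multiplication by $m$. Cohomology with coefficients in $I_H$ is the $\TT$-cohomology of the finite cover attached to $H$.

\begin{lemma}\label{modules}
Every compact $G$-module embeds in a product of modules $I_H$. If it is a finite-dimensional torus, it is also a quotient of such a product. If it is connected, it is a quotient of a product of modules $I'_H$.
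\end{lemma}
\begin{proof}
We pass to duals. Every discrete module is a quotient of a sum of modules $\ZZ[G/H]$. A lattice with an action of a finite group embeds in a free module over the group ring. A torsionfree discrete module embeds in its rationalization, which by semisimplicity is a summand of a sum of modules $\QQ[G/H]$.
\end{proof}

Finally we recall the functor $\WW$. Fix embeddings $\overline{\QQ}\to\overline{\QQ}_v$, and compatible homomorphisms $W_{\QQ_v}\to W_\QQ$ as in \cite[(1.6.1)]{Ta}. If $K$ is finite over $F=\QQ$ or $F=\QQ_v$, let $\WW_K$ be the action groupoid of $W_F$ on the finite set $\on{Hom}_F(K,\overline{F})$. This is strictly functorial for continuous embeddings. Obtain $\WW_{K,S}$ by dividing each automorphism group $W_K$ by the closed normal subgroup $N_S$ generated by the images of the groups $W^1_{K_v}$ for $v\notin S$. The result is a functor on $\mc{N}$. For number fields, these quotients appear as Weil-\'etale fundamental groups in the work of Morin \cite{Mo}.

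If $E$ is local and $E^1\subset E^\times$ is the maximal compact subgroup, then $W_{\mc{O}_E}=E^\times/E^1$. This is $\ZZ$ or $\RR$. By Lemma \ref{basic}, the only Moore anima for $\WW_{\mc{O}_E}$ is $\WW_{\mc{O}_E}$ itself, and the same holds for $\WW_E$ when $E$ is nonarchimedean.

If $K$ is a number field, then $W_{K,S}$ is almost compact and has abelian identity component. Its open subgroups are the $W_{L,S}$, for $L/K$ finite and unramified outside $S$. (At an archimedean place, unramified means split. We also write $S$ for the set of places of $L$ above $S$.) Their abelianizations are
$$C_{L,S}=L^\times\backslash\mathbb{A}_L^\times/\prod_{u\notin S}L_u^1.$$
For $S\neq\emptyset$, the group $W_{K,S}$ is the Weil group of the class formation of \cite[Example 5.18]{Cl}. Indeed, the natural map to that Weil group is an isomorphism on component groups and on abelianizations of open subgroups, and on both sides the identity component is the limit of these abelianizations.

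\section{The homotopy groups of Moore anima}

For a lattice $\Lambda$, let $M(\Lambda)$ be the homotopy type of a wedge of $2$-spheres with $H^2=\Lambda$. This is a contravariant functor from lattices to the homotopy category. We view $M(\Lambda)$ as a discrete condensed anima.

\begin{lemma}\label{torus}
Let $M=M(\Lambda)$. There is a map $M\to M_\RR$ to a simply connected condensed anima which identifies $\pi_jM_\RR$ with $\pi_jM\otimes\RR$, in its usual topology, for all $j$. Its fiber $Y(\Lambda)$ is a Moore anima for the torus $\Lambda^\vee$.
\end{lemma}
\begin{proof}
The groups $\pi_jM$ are finitely generated. Suppose we have built $\tau_{\leq k}M\to R_k$, with $R_k$ being $k$-truncated and having the required homotopy groups in degrees $\leq k$; we start from $R_1=\ast$. By the long exact sequence, the fiber of this map is compact. By (F1), the map is therefore an isomorphism on $\RR$-cohomology. So the composite
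$$\tau_{\leq k}M\to K(\pi_{k+1}M,k+2)\to K(\pi_{k+1}M\otimes\RR,k+2)$$
extends over $R_k$. The fiber $R_{k+1}$ of the extension receives the required map from $\tau_{\leq k+1}M$. Put $M_\RR=\varprojlim R_k$.

The fiber $Y(\Lambda)$ is compact, with fundamental group $\pi_2M\otimes\TT=\Lambda^\vee$. The map $Y(\Lambda)\to M$ has fiber $\Omega M_\RR$, whose Postnikov layers have the form $K(\RR^d,j)$. These have the integral cohomology of a point, by the contractibility of $\RR^d$ and induction on $j$ using the bar construction. Hence $H^i(Y(\Lambda);\ZZ)=H^i(M;\ZZ)$, which vanishes for $i\geq3$. By (F1), $Y(\Lambda)$ is a Moore anima.
\end{proof}

\begin{lemma}\label{unique}
Let $Y$ be a Moore anima for a connected compact abelian group $T$, and let $\Lambda$ be a lattice. Then $\pi_1$ identifies the set of homotopy classes of maps $Y\to Y(\Lambda)$ with $\on{Hom}(\Lambda,T^\vee)$.
\end{lemma}
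\begin{proof}
The group $\pi_2Y(\Lambda)=\pi_3M(\Lambda)\otimes\TT$ is a torus, and a connected group acts trivially on any compact module. So $H^2(Y;\pi_2Y(\Lambda))=0$, and (F4) applies.
\end{proof}

Fundamental groups act trivially on homotopy groups here, so basepoints play no role. Thanks to Lemma \ref{unique}, the following defines a functor.

\begin{definition}
For $n\geq2$ and a lattice $\Lambda$, put
$$\pi_{n+1}(M(\Lambda);\TT)=\pi_nY(\Lambda),\qquad\Phi_n(\Lambda)=(\pi_nY(\Lambda))^\vee.$$
Extend $\Phi_n$ by filtered colimits to a covariant functor on torsionfree abelian groups.
\end{definition}

The long exact sequence of $Y(\Lambda)\to M\to M_\RR$ gives \eqref{uct}. Dually, we have
\begin{equation}\label{phi}
0\to\big((\pi_nM(\Lambda))_{tors}\big)^\vee\to\Phi_n(\Lambda)\to\on{Hom}(\pi_{n+1}M(\Lambda),\ZZ)\to0.
\end{equation}
This is natural in the lattice $\Lambda$. Indeed, $M\to M_\RR$ is an isomorphism on $\RR$-cohomology, so any map $M\to M'$ of wedges extends to a map $M_\RR\to M'_\RR$. By Lemma \ref{unique}, the induced map on fibers is the one used to make $\Phi_n$ a functor.

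\begin{theorem}\label{general}
Let $X$ be a Moore anima for an almost compact group $W$ with $W^\circ$ abelian, for example any Weil-Moore anima. Let $T$ be the maximal compact subgroup of $W^\circ$, and put $\Lambda(X)=T^\vee$. Then for all $n\geq2$ there is a natural isomorphism of $W$-modules
$$(\pi_nX)^\vee\simeq\Phi_n(\Lambda(X)).$$
\end{theorem}
\begin{proof}
The anima $Y=X_T$ is a Moore anima for $T$, and it has the same higher homotopy groups as $X$. Let $\Lambda_i$ run over the finitely generated subgroups of $T^\vee$, and put $Y_i=Y(\Lambda_i)$. By Lemma \ref{unique}, the $Y_i$ form an inverse system in the homotopy category, and they receive compatible maps from $Y$. We get homomorphisms
$$\alpha_n:\varinjlim_i(\pi_nY_i)^\vee\to(\pi_nY)^\vee.$$
By the same lemma these are natural in $Y$. The action of $W$ on $\pi_nX$ is induced by the action of $W/T$ on $Y$, so they are also equivariant.

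The map $\alpha_1$ is an isomorphism. Assume that $\alpha_1,\dots,\alpha_n$ are. We claim that
$$\varinjlim_iH^\ast(\tau_{\leq k}Y_i;D)\overset{\sim}{\to}H^\ast(\tau_{\leq k}Y;D)$$
for all $k\leq n$ and all discrete abelian groups $D$. This is trivial for $k=0$. For the inductive step, consider the Serre spectral sequences
$$H^a\big(\tau_{\leq k-1}Y_i;H^b(K(\pi_kY_i,k);D)\big)\Rightarrow H^{a+b}(\tau_{\leq k}Y_i;D),$$
which are functorial for homotopy classes of maps. The coefficient groups are discrete, and hence constant because $\pi_1Y_i$ is connected. Their colimit is $H^b(K(\pi_kY,k);D)$, by (F1) and the assumption on $\alpha_k$. Using the claim for $k-1$, and the commutation of cohomology with filtered colimits, we see that the colimit of the $E_2$-pages is the $E_2$-page for $Y$. This proves the claim.

Now take $k=n$ and $D=\ZZ$, and look in degree $n+3$. By (F1) and (F2), the resulting isomorphism is $\alpha_{n+1}$.
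\end{proof}

\begin{corollary}\label{connected}
For every Weil-Moore anima $X$, the groups $\pi_2X$ and $\pi_3X$ are connected.
\end{corollary}
\begin{proof}
The groups $\pi_2$ and $\pi_3$ of a wedge of $2$-spheres are torsionfree. By \eqref{phi}, so are all values of $\Phi_2$ and $\Phi_3$.
\end{proof}

We record some properties of $\Phi_n$. Hilton's theorem \cite{Hi} says that for a finite set $I$, iterated Whitehead products give an isomorphism $\pi_j(\bigvee_IS^2)\simeq\bigoplus_w\pi_jS^{|w|+1}$. Here $w$ runs over a Hall basis of the free Lie algebra on $I$, and $|w|$ is its length. Thus, as an abelian group,
\begin{equation}\label{hilton}
\Phi_n(\ZZ^I)\simeq\bigoplus_w\Big(\big((\pi_nS^{|w|+1})_{tors}\big)^\vee\oplus\on{Hom}(\pi_{n+1}S^{|w|+1},\ZZ)\Big).
\end{equation}
Rationally, $\pi_{n+1}M\otimes\QQ$ is naturally the degree $n$ part of the free graded Lie algebra on $H_2(M;\QQ)$ placed in degree $1$. By \eqref{phi}, its dual is $\Phi_n(\Lambda)\otimes\QQ$.

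The coordinate projections of $\ZZ^I$ induce commuting idempotents on $\Phi_n(\ZZ^I)$. These give the cross-effect decomposition of \cite{EM},
\begin{equation}\label{cross}
\Phi_n(\ZZ^I)=\bigoplus_{J\subset I}D(J).
\end{equation}
Here $D(J)\subset\Phi_n(\ZZ^J)$ is the joint kernel of the projections to the $\Phi_n(\ZZ^{J'})$ with $J'\subsetneq J$. The decomposition is compatible with bijections of finite sets and with $\Phi_n(-1)$. Write $D_k=D(\{1,\dots,k\})$. We have $D_0=0$. Only words involving all $k$ letters contribute to $D_k$, so $D_k=0$ for $k>n$. Thus $\Phi_n$ is a polynomial functor of degree $\leq n$. In particular, for any two parallel homomorphisms $f$ and $g$, the function $m\mapsto\Phi_n(f+mg)$ has vanishing $(n+1)$-st difference.

\section{The Galois action on the homotopy groups of $X_\QQ$}

In this section $G=G_\QQ$, and $\Delta=G_\RR=\{1,c\}$ is generated by complex conjugation. Let $\Pi=G/\Delta$, the infinite profinite set of archimedean places of $\overline{\QQ}$. By the Artin-Schreier theory, every nontrivial finite subgroup of $G$ is conjugate to $\Delta$, and $\Delta$ is its own centralizer. So $c$ has exactly one fixed point on $\Pi$.

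Write $\on{LC}(Y,D)$ for the locally constant functions $Y\to D$ with compact support. Write $\on{Coind}$ for continuous coinduction from $\Delta$ to $G$, the right adjoint to restriction of discrete modules. Let $\ZZ^-$ be the sign representation of $\Delta$, and let $\chi:G\to\{\pm1\}$ be the character of $\QQ(i)$. Put
$$\Lambda_\infty=\on{Coind}\ZZ^-\simeq\on{LC}(\Pi,\ZZ)\otimes\chi.$$

\begin{lemma}\label{lambda}
We have $\Lambda(X_\QQ)\simeq\Lambda_\infty\oplus V$ as $G$-modules. Here $V$ is a countable $\QQ$-vector space on which both eigenspaces of $c$ have infinite dimension.
\end{lemma}
\begin{proof}
For a totally imaginary Galois number field $L$, let $T_L$ be the identity component of the norm one idele class group. The identity component of $W_\QQ^1$ is the limit of the $T_L$ under the norm maps, and it surjects onto each of them. So $\Lambda(X_\QQ)=\bigcup_LT_L^\vee$.

By \cite[Chapter IX]{AT}, the group $T_L$ contains $\prod_{u|\infty}L_u^1$, and the quotient is a product of $r_2-1$ solenoids. Let $V_L$ be the dual of this quotient, a $\QQ$-vector space of dimension $r_2-1$. The characters of $\prod_{u|\infty}L_u^1$ are the functions $f:\on{Hom}(L,\CC)\to\ZZ$ with $f(\overline{\sigma})=-f(\sigma)$, and composition with a norm map is pullback of functions. In the colimit we get an exact sequence
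$$0\to V\to\Lambda(X_\QQ)\to\Lambda_\infty\to0,\qquad V=\bigcup_LV_L.$$
It splits, because $V$ is a summand of the semisimple module $\Lambda(X_\QQ)\otimes\QQ$.

The exponential map gives an equivariant injection of the sum zero hyperplane of $\bigoplus_{u|\infty}\RR$ into $\on{Hom}(\RR,V_L^\vee)=\on{Hom}(V_L,\RR)$. It is bijective by a dimension count. As $L$ grows, the number of free orbits of $c$ on the archimedean places of $L$ is unbounded. This gives the claim about eigenspaces.
\end{proof}

We treat the summand $\Lambda_\infty$ first. For this we need a slice theorem. Locally profinite spaces are assumed Hausdorff.

\begin{lemma}\label{slice}
Let a profinite group $\Gamma$ act on a second countable locally profinite space $Y$. Let $t\in\Gamma$ have order two, and assume that every nontrivial stabilizer is conjugate to $\langle t\rangle$. Then $Y\simeq\Gamma\times_{\langle t\rangle}Z$ for a closed $t$-stable subspace $Z\subset Y$.
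\end{lemma}
\begin{proof}
It is enough to find a continuous equivariant map $Y\to\Gamma/\langle t\rangle$. The space $Y$ is a disjoint union of invariant compact open subsets, so we may assume that it is compact and has an invariant metric $d$. We will use that for a free action of a profinite group on a profinite space, the quotient map has a continuous section \cite[Section 5.6]{RZ}. In particular we may assume that the closed set $Y_0=\Gamma\cdot Y^t$ is nonempty.

Let $N$ be the centralizer of $t$. Then $Y_0=\Gamma\times_NY^t$, and $N/\langle t\rangle$ acts freely on $Y^t$. Choosing a section gives an equivariant map $Y_0\to\Gamma/\langle t\rangle$. It remains to retract $Y$ equivariantly onto $Y_0$.

The action on $Y\setminus Y_0$ is free, so $Y\setminus Y_0=\coprod_j\Gamma\times Z_j$ for some nonempty compact sets $Z_j$. After subdividing we may assume that $\on{diam}Z_j\leq d(Z_j,Y_0)$. Choose $y_j\in Y_0$ closest to $Z_j$. Define $r:Y\to Y_0$ to be the identity on $Y_0$, and put $r(\gamma z)=\gamma y_j$ for $z\in Z_j$. Then $r$ is equivariant, and it is continuous off $Y_0$. It is continuous at points of $Y_0$ because $d(r(y),y)\leq2d(y,Y_0)$.
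\end{proof}

Let $\on{Conf}_k\subset\Pi^k$ be the space of $k$-tuples of distinct points. Let $\sigma_k$ be a product of $\lfloor k/2\rfloor$ disjoint transpositions in the symmetric group $\Sy_k$. Embed $\Delta$ in $G\times\Sy_k$ by sending $c$ to $t=(c,\sigma_k)$.

\begin{lemma}\label{conf}
For $k\geq2$ we have $\on{Conf}_k\simeq(G\times\Sy_k)\times_\Delta Z_k$, where $\on{LC}(Z_k,\ZZ)\simeq(\ZZ\oplus\ZZ[\Delta])^{(\NN)}$ as a $\Delta$-module.
\end{lemma}
\begin{proof}
The stabilizer of a tuple maps isomorphically to the stabilizer in $G$ of its underlying set. The latter is finite, so it is trivial or generated by a conjugate of $c$. Such an element permutes the tuple by an involution with at most one fixed point, that is, by a conjugate of $\sigma_k$. So Lemma \ref{slice} applies and gives $Z_k$.

There are infinitely many non-free orbits, since $t$ has infinitely many fixed points and has finite centralizer. There are also infinitely many free orbits. Indeed, $\Pi$ surjects onto the infinite abelian group $\on{Gal}((\QQ^{ab}\cap\RR)/\QQ)$, on which $G$ acts by translation and involutions act trivially. If the entries of a tuple have distinct images there, then an involution preserving the underlying set would fix all $k\geq2$ entries. So the tuple has trivial stabilizer. The set of differences of the images is an invariant of its orbit, and it takes infinitely many values.

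Thus $Z_k^t$ and its complement are both infinite. For an infinite second countable locally profinite space, $\on{LC}(-,\ZZ)$ is free of countably infinite rank. So restriction to $Z_k^t$ exhibits $\on{LC}(Z_k,\ZZ)$ as an extension of $\ZZ^{(\NN)}$ by $\ZZ[\Delta]^{(\NN)}$. It splits because $H^1(\Delta;\ZZ[\Delta]^{(\NN)})=0$.
\end{proof}

\begin{proposition}\label{integral}
For $n\geq2$ we have $\Phi_n(\Lambda_\infty)\simeq\on{Coind}\Phi_n\big(\ZZ^-\oplus\ZZ[\Delta]^{(\NN)}\big)$.
\end{proposition}
\begin{proof}
Consider the contravariant functor $F(I)=\Phi_n(\ZZ^I)$ on finite sets. In terms of \eqref{cross}, put $F^k(I)=\bigoplus_{|J|\geq k}D(J)$. This is the joint kernel of the pullbacks along all maps $J\to I$ with $|J|<k$, so it is a subfunctor. We get a filtration $F=F^1\supset\dots\supset F^{n+1}=0$, which is preserved by $\Phi_n(-1)$.

To $x\in F^k(I)$ attach the function $I^k\to D_k$ which sends $a:\{1,\dots,k\}\to I$ to $a^\ast x$. By \eqref{cross}, this identifies $\on{gr}^kF(I)$ with the group of $\Sy_k$-equivariant functions which vanish on the non-injective tuples. The identification is natural in $I$.

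Now pass to the colimit over the finite quotients of $\Pi$. We get a filtration of the $G$-module $F(\Pi)=\Phi_n(\Lambda_\infty)$, with
$$\on{gr}^kF(\Pi)=\on{LC}(\on{Conf}_k,D_k)^{\Sy_k}.$$
Here $(g,\sigma)\in G\times\Sy_k$ acts on $D_k$ by $\Phi_n(\chi(g)\sigma)$. View $D_k$ as a $\Delta$-module through $\Phi_n(-\sigma_k)$. Then $\on{gr}^1F(\Pi)=\on{Coind}D_1$. For $k\geq2$, Lemma \ref{conf} shows that $\on{LC}(\on{Conf}_k,D_k)$ is coinduced from $\Delta$ to $G\times\Sy_k$. Taking $\Sy_k$-invariants gives
$$\on{gr}^kF(\Pi)\simeq\on{Coind}\big(\on{LC}(Z_k,\ZZ)\otimes D_k\big)\simeq\on{Coind}\big((D_k\oplus D_k[\Delta])^{(\NN)}\big),$$
where $D[\Delta]$ means $D\otimes\ZZ[\Delta]$.

Next we split the filtration, first over $\Delta$. The action of $\Delta$ on $\Pi$ is free away from a single point, so $\Pi$ is the one-point compactification of a space of the form $\Delta\times Z$. Hence $\Pi$ is the limit of a tower of surjections of finite $\Delta$-sets $\Pi_i$, each with exactly one fixed point. These surjections have equivariant sections. Consider the sequence
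$$0\to\on{gr}^kF\to F/F^{k+1}\to F/F^k\to0.$$
Its value on each $\Pi_i$ is $\Delta$-split, by \eqref{cross}. The sections make its value on $\Pi_i$ a direct summand of its value on $\Pi_{i+1}$. So its value on $\Pi$ is a direct sum of summands of split sequences, and it is $\Delta$-split.

Now, an injection of $G$-modules $\on{Coind}D\to N$ which splits over $\Delta$ also splits over $G$. Indeed, composing the retraction with the counit gives a $\Delta$-map $N\to D$, and its adjoint $N\to\on{Coind}D$ is a retraction over $G$. We conclude that
$$\Phi_n(\Lambda_\infty)\simeq\on{Coind}Q,\qquad Q=D_1\oplus\bigoplus_{k=2}^n(D_k\oplus D_k[\Delta])^{(\NN)}.$$

It remains to recognize $Q$. The module $\ZZ^-\oplus\ZZ[\Delta]^{(\NN)}$ is the sign twist of the permutation module on a countably infinite $\Delta$-set with one fixed point. For each $k\geq2$, this set has infinitely many stable subsets of size $k$, and infinitely many subsets of size $k$ which are not stable. So \eqref{cross} gives
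$$\Phi_n\big(\ZZ^-\oplus\ZZ[\Delta]^{(\NN)}\big)\simeq Q\oplus D_1[\Delta]^{(\NN)}.$$
As an abelian group, $D_1$ is the term of \eqref{hilton} belonging to $S^2$, while $D_2$ has the term belonging to $S^3$ as a summand. By the Hopf fibration these two terms are isomorphic for all $n\geq2$. Since $D[\Delta]$ depends only on the abelian group $D$, the extra summand $D_1[\Delta]^{(\NN)}$ is absorbed by $D_2[\Delta]^{(\NN)}$.
\end{proof}

\begin{proposition}\label{rational}
For $n\geq2$ we have $\Phi_n(\Lambda_\infty\oplus V)\simeq\Phi_n(\Lambda_\infty)\oplus\on{LC}(G,\QQ)^{(\NN)}$.
\end{proposition}
\begin{proof}
Let $R$ be the kernel of the split surjection $\Phi_n(\Lambda_\infty\oplus V)\to\Phi_n(\Lambda_\infty)$. Let $\psi(m)$ be the endomorphism of $R$ induced by $1\oplus m$. It is invertible for $m\neq0$, and $\psi(0)=0$. Since $\Phi_n$ is polynomial, we have $\psi(m)=\sum_{j=1}^n\binom{m}{j}\psi_j$ for certain endomorphisms $\psi_j$. If $m=\ell\cdot n!$, all of these binomial coefficients are divisible by $\ell$. So every $\ell\geq1$ is invertible on $R$. Thus $R$ is a countable semisimple representation of $G$ over $\QQ$.

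The part of the free graded Lie algebra on $U\oplus U'$ which has degree $n-1$ in $U$ and degree $1$ in $U'$ is $U^{\otimes(n-1)}\otimes U'$. By the rational description of $\Phi_n$, it follows that $R$ contains
$$\Lambda_\infty^{\otimes(n-1)}\otimes V\simeq\on{Coind}\big(\ZZ^-\otimes\Lambda_\infty^{\otimes(n-2)}\otimes V\big)\simeq\on{Coind}\big(\QQ[\Delta]^{(\NN)}\big)=\on{LC}(G,\QQ)^{(\NN)}.$$
The second isomorphism comes from Lemma \ref{lambda}. So every irreducible representation occurs in $R$ with countably infinite multiplicity, and this determines $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
The space $M_r$ has the homotopy type of a wedge of $2$-spheres, with $H^2(M_r;\ZZ)=\ZZ^-\oplus\ZZ[\Delta]^r$. The collapse maps induce the obvious inclusions on $H^2$. So the first isomorphism is dual to the combination of Theorem \ref{general}, Lemma \ref{lambda}, and Propositions \ref{integral} and \ref{rational}.

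As an abelian group, $\Lambda_\infty\simeq\ZZ^{(\NN)}$. By \eqref{cross},
$$\Phi_n(\Lambda_\infty)\simeq\bigoplus_{k=1}^nD_k^{(\NN)}\simeq\Phi_n(\ZZ^n)^{(\NN)}.$$
A Hall basis on $n\geq2$ letters has words of every length. So every sphere $S^m$ with $m\geq2$ occurs in \eqref{hilton}, and $S^{n+1}$ contributes a copy of $\ZZ$. Together with Proposition \ref{rational}, this gives the second isomorphism.
\end{proof}

\section{Filling in places}

We now begin the proof of Theorem \ref{main}. We would like to build $X_{K,S}$ from $X_{K,S\cup\{v\}}$ as a pushout, but a pushout has no reason to be almost compact. This section explains how to correct it. Let $W$ be an almost compact group with $W/W^\circ$ profinite, so that compact $W$-modules are the same as compact $W/W^\circ$-modules.

\begin{definition}
A map $P\to Y$ of condensed anima over $BW$ is a \emph{compact equivalence} if the abstract relative cohomology groups $H^\ast(Y,P;A)$ vanish for every compact $W$-module $A$.
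\end{definition}

\begin{lemma}\label{test}
\begin{enumerate}
\item A map $P\to Y$ over $BW$ is a compact equivalence if and only if $P_H\to Y_H$ is an isomorphism on $\TT$-cohomology for every open $H\subset W$.
\item Let $P\to Y$ be a compact equivalence, with $Y$ almost compact and $\tau Y=BW$. Then for every almost compact $Z$ we have
$$\on{Map}(Y,Z)\overset{\sim}{\to}\on{Map}(P,Z)\times_{\on{Map}(P,\tau Z)}\on{Map}(\tau Y,\tau Z).$$
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in 1 says that relative cohomology vanishes for the modules $I_H$, and hence for their products. By Lemma \ref{modules}, any $A$ embeds in such a product $I$. Then $H^i(Y,P;A)=H^{i-1}(Y,P;I/A)$, and we conclude by induction on $i$.

For 2, fix a map $\tau Y\to\tau Z$. It makes each $\pi_kZ$ with $k\geq2$ into a compact $W$-module. Over $\tau Z$, the Postnikov tower of $Z$ is a tower of torsors under the $K(\pi_kZ,k)$. So at each stage, and hence in the limit, the anima of lifts is the same for $Y$ as for $P$.
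\end{proof}

\begin{proposition}\label{envelope}
Let $P\to BW$ be a map which induces an isomorphism on $\on{Map}(-,B\Gamma)$ for every locally compact group $\Gamma$. Then it factors as $P\to Y\to BW$, where $P\to Y$ is a compact equivalence, $Y$ is almost compact, and $\tau Y=BW$.
\end{proposition}

By Lemma \ref{test}, this factorization is unique up to contractible choice.

\begin{proof}
We construct $n$-truncated almost compact anima $Y_n$ under $P$, with $Y_1=BW$ and $\tau_{\leq n}Y_{n+1}=Y_n$, such that
\begin{equation}\label{range}
H^i(Y_n,P;A)=0\quad\text{for all $i\leq n+1$ and all compact $W$-modules $A$.}
\end{equation}
Then $Y=\varprojlim Y_n$ is as required.

First let $n=1$. Taking $\Gamma=A\rtimes W$ and $\Gamma=W$ shows that $BW$ and $P$ have the same $H^0$ and $H^1$ with coefficients in $A$. A class in $H^2(BW;A)$ is a gerbe $B\widetilde{W}\to BW$, where $\widetilde{W}$ is an extension of $W$ by $A$ and hence is locally compact. If the gerbe has a section over $P$, the hypothesis gives a section over $BW$. So the map on $H^2$ is injective, and \eqref{range} holds.

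Suppose $Y_n$ is given. By \eqref{range}, the functor $H^{n+2}(Y_n,P;-)$ on compact modules is left exact, and it preserves products. Compact modules are dual to discrete modules, which form a Grothendieck abelian category. So the functor is corepresentable: there are a compact module $B$ and a class $\kappa\in H^{n+2}(Y_n,P;B)$ which induces
$$\on{Hom}_W(B,A)\overset{\sim}{\to}H^{n+2}(Y_n,P;A).$$
The class $\kappa$ defines a $K(B,n+1)$-torsor $Y_{n+1}\to Y_n$, together with a lift $P\to Y_{n+1}$.

The reduced homology of $K(B,n+1)$ vanishes below degree $n+1$ and is $B$ in degree $n+1$. It vanishes in degree $n+2$, because $n+1\geq2$. Therefore $H^i(Y_n,Y_{n+1};A)$ is zero for $i\leq n+1$, is $\on{Hom}_W(B,A)$ for $i=n+2$, and is $\on{Ext}^1_W(B,A)$ for $i=n+3$. Here Ext is taken in condensed $W$-modules. In these degrees the map
$$H^i(Y_n,Y_{n+1};A)\to H^i(Y_n,P;A)$$
is composition with $\kappa$, up to sign. So it is bijective for $i\leq n+2$.

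It is also injective for $i=n+3$. Indeed, let $0\to A\to E\to B\to0$ be an extension in the kernel. Then $E$ is compact, and $\kappa$ lifts to $H^{n+2}(Y_n,P;E)=\on{Hom}_W(B,E)$. Such a lift splits the extension. The long exact sequence of the triple $(Y_n,Y_{n+1},P)$ now gives \eqref{range} for $Y_{n+1}$.
\end{proof}

We apply this as follows. Let $K$ be a number field, and let $S\subsetneq S'$ be sets of places with $S'\setminus S$ finite. Suppose given Weil-Moore anima and maps $X_{K_v}\to X_{K,S'}$, for $v\in S'\setminus S$, which lift the maps of Weil groupoids. Form the pushout
$$P(S',S)=X_{K,S'}\sqcup_{\coprod_vX_{K_v}}\coprod_vX_{\mc{O}_v}$$
in $\on{CondAn}$, where $v$ runs over $S'\setminus S$. It has a natural map to $\WW_{K,S}$.

\begin{proposition}\label{fill}
\begin{enumerate}
\item The map $P(S',S)\to\WW_{K,S}$ satisfies the hypothesis of Proposition \ref{envelope}.
\item Let $f:P(S',S)\to Y$ be a map over $\WW_{K,S}$, with $Y$ almost compact and $\tau Y=\WW_{K,S}$. If $S\neq\emptyset$, then $f$ is a compact equivalence if and only if $Y$ is a Moore anima.
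\item If $S=\emptyset$ and $f$ is a compact equivalence, then $H^2(Y;\TT)=\mu_K^\vee$, and $H^i(Y;\TT)=0$ for $i\geq3$. Here $\mu_K$ is the group of roots of unity in $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $P=P(S',S)$. The map $\on{Map}(X_{\mc{O}_v},B\Gamma)\to\on{Map}(X_{K_v},B\Gamma)$ is the inclusion of the components given by homomorphisms which kill $W^1_{K_v}$. So $\on{Map}(P,B\Gamma)$ consists of those components of $\on{Map}(\WW_{K,S'},B\Gamma)$ on which $W^1_{K_v}$ is killed for all $v\in S'\setminus S$. This is $\on{Map}(\WW_{K,S},B\Gamma)$, which proves 1.

Let $H=W_{L,S}$ be an open subgroup. Colimits commute with base change, so $P_H$ is the analogous pushout for $L$. By (F3), $H^i(P_H;\TT)$ vanishes for $i\geq3$, and there is an exact sequence
$$0\to H^1(P_H;\TT)\to C_{L,S'}^\vee\to\prod_{u\in S'\setminus S}(L_u^1)^\vee\to H^2(P_H;\TT)\to0.$$
Thus $H^2(P_H;\TT)$ is dual to the kernel of $\prod_{u\in S'\setminus S}L_u^1\to C_{L,S'}$. This kernel consists of the $x\in L^\times$ which have absolute value $1$ at each place outside $S$ and are equal to $1$ in $L_u$ for each $u\in S$. It is trivial if $S\neq\emptyset$, and it is $\mu_L$ if $S=\emptyset$. This gives 3.

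By 1, the map $P_H\to Y_H$ is always an isomorphism on $H^0$ and $H^1$ with $\TT$-coefficients. So for $S\neq\emptyset$, Lemma \ref{test} shows that $f$ is a compact equivalence if and only if $H^i(Y_H;\TT)=0$ for all $i\geq2$ and all open $H$. By (F3) and Lemma \ref{basic}, this holds exactly when $Y$ is a Moore anima.
\end{proof}

\section{From the rational numbers to all number rings}

Let $\mc{I}\subset\mc{N}$ be a full subcategory. A \emph{lift} on $\mc{I}$ is a functor $X$ from $\mc{I}$ to almost compact anima, together with an isomorphism $\tau X\simeq\WW|_{\mc{I}}$. A \emph{system} is a lift which satisfies property 2 of Theorem \ref{main} for all objects of $\mc{I}$, and property 3 for all squares which lie in $\mc{I}$.

Fix a Weil-Moore anima $X_\RR$. If $\mc{I}$ contains $\RR$, let $\mc{M}(\mc{I})$ be the anima of systems on $\mc{I}$ whose value at $\RR$ is identified with $X_\RR$ over $\WW_\RR$. By (F3), every system admits such an identification. So Theorem \ref{main} will follow once we show that $\mc{M}(\mc{N})$ is nonempty and connected.

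Let $S_n$ consist of $\infty$ and the first $n$ primes. We use the following full subcategories $\mc{B}_n\subset\mc{E}_n\subset\mc{N}_n$ of $\mc{N}$.
\begin{enumerate}
\item $\mc{B}_n$ consists of $(\QQ,S_n)$, the objects $\QQ_v$ for $v\in S_n$, and the objects $\mc{O}_p$ for $p\notin S_n$. Its only nonidentity morphisms are the unique maps from the local objects to the global one.
\item $\mc{E}_n$ consists of all local objects, and of the $(K,S_n)$ with $K$ a number field unramified outside $S_n$.
\item $\mc{N}_n$ consists of all local objects, and of the $(K,S)$ with $K$ a number field unramified outside $S_n$ and $S$ any set of places above $S_n$.
\end{enumerate}
The increasing union $\mc{N}_\infty=\bigcup_n\mc{N}_n$ consists of all objects with $S$ finite.

\begin{proposition}\label{reduce}
Restriction gives isomorphisms $\mc{M}(\mc{N}_n)\simeq\mc{M}(\mc{B}_n)$ and $\mc{M}(\mc{N})\simeq\varprojlim_n\mc{M}(\mc{N}_n)$.
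\end{proposition}
\begin{proof}
We use limits, colimits and Kan extensions relative to the functor $\tau$ from almost compact anima to $1$-truncated ones, as in \cite[Section 4.3]{Lu}. A cone $\{Y\to Y_j\}$ is a $\tau$-limit if
$$Y\overset{\sim}{\to}\tau Y\times_{\varprojlim\tau Y_j}\varprojlim Y_j.$$
By Lemma \ref{test}, a cocone $\{Y_j\to Y\}$ is a $\tau$-colimit if $\varinjlim Y_j\to Y$ is a compact equivalence over $\tau Y$. Relative colimits can be computed on cofinal subcategories, and dually \cite[4.3.1.7 and 4.3.1.8]{Lu}.

By \cite[4.3.2.15]{Lu} and its dual, a restriction map $\mc{M}(\mc{I}')\to\mc{M}(\mc{I})$ is an isomorphism if we can check two things:
\begin{enumerate}
\item[(a)] for every system on $\mc{I}$, the relative limits (or colimits) which define its pointwise Kan extension to $\mc{I}'$ exist;
\item[(b)] a lift on $\mc{I}'$ which restricts to a system on $\mc{I}$ is itself a system exactly when it is such a Kan extension.
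\end{enumerate}
We do this three times. Since $\mc{M}(\mc{N}_\infty)=\varprojlim_n\mc{M}(\mc{N}_n)$, that will finish the proof.

\emph{From $\mc{B}_n$ to $\mc{E}_n$, by right Kan extension.} Let $x\in\mc{E}_n$. The category of objects of $\mc{B}_n$ under $x$ is either empty or has an initial object $b$. If it is empty, then $x$ has the form $\mc{O}_E$, and the $\tau$-limit is $\WW_x$. Otherwise the $\tau$-limit is $\WW_x\times_{\WW_b}X_b$. This is $\WW_x$ if $x$ is local and nonarchimedean, and it is a connected finite cover of $X_b$ in the remaining cases. So the $\tau$-limit exists and is always a Moore anima. By Lemma \ref{basic}, the value of a lift at $x$ is a Moore anima exactly when it maps isomorphically to this $\tau$-limit. Property 3 is vacuous on $\mc{E}_n$.

\emph{From $\mc{E}_n$ to $\mc{N}_n$, by left Kan extension.} Let $x=(K,S)$ be in $\mc{N}_n$ but not in $\mc{E}_n$. Inside the category of objects of $\mc{E}_n$ over $x$, consider the full subcategory $\mc{J}$ given by
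$$(K,S_n)\leftarrow K_v\to\mc{O}_v,\qquad v\in S_n\setminus S.$$
It is cofinal, because every $y\to x$ with $y\in\mc{E}_n$ has an initial map to an object of $\mc{J}$. Namely, if $y=E$ or $y=\mc{O}_E$ for a local field $E$ lying over some $v\in S_n\setminus S$, that object is $K_v$ or $\mc{O}_v$ respectively. For all other $y$ it is $(K,S_n)$.

The colimit over $\mc{J}$ in $\on{CondAn}$ is $P(S_n,S)$. By Propositions \ref{envelope} and \ref{fill}, the $\tau$-colimit exists. By uniqueness of $\tau$-colimits, a lift is the Kan extension exactly when all the maps $P(S_n,S)\to X_{K,S}$ are compact equivalences.

For $S\neq\emptyset$, Proposition \ref{fill} says that this condition is property 2. The same proposition, with $S'=S\cup\{v\}$, shows that property 2 implies property 3 when $S\neq\emptyset$. Now assume property 2, and let $v$ be any place of $K$ above $S_n$. The map $P(S_n,\emptyset)\to P(\{v\},\emptyset)$ is a cobase change of $P(S_n,\{v\})\to X_{K,\{v\}}$, or is the identity if $v$ is the only such place. So it is a compact equivalence over $\WW_{K,\emptyset}$. Hence the Kan extension condition at $(K,\emptyset)$ is equivalent to property 3 for $S=\emptyset$ and this $v$.

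\emph{From $\mc{N}_\infty$ to $\mc{N}$, by right Kan extension.} Let $S$ be infinite. Among the objects of $\mc{N}_\infty$ under $(K,S)$, those of the form $(K,S')$ with $S'\subset S$ finite and nonempty form a coinitial cofiltered poset.

The finite-dimensional unitary representations of $W_{K,S}\simeq W^1_{K,S}\times\RR$ separate points, and each of them is unramified at almost all places. So $N_S=\bigcap_{S'}N_{S'}$. These subgroups are compact, so $W_{K,S}=\varprojlim W_{K,S'}$. Apply (F1) and Lemma \ref{basic} to the fibers of the norm maps $X_{K,S'}\to B\RR_{>0}$. We find that $\varprojlim X_{K,S'}$ is a Moore anima for $\varprojlim\WW_{K,S'}=\WW_{K,S}$. So it is the $\tau$-limit. As in the first step, the Kan extension condition at $(K,S)$ is then equivalent to property 2. Property 3 for infinite $S$ follows from Proposition \ref{fill}.
\end{proof}

Put $\WW_n=\WW_{\QQ,S_n}$ and
$$\partial_n=\coprod_{v\in S_n}X_{\QQ_v}\sqcup\coprod_{p\notin S_n}X_{\mc{O}_p}.$$
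The archimedean component has been fixed, and the others are Weil groupoids, so $\partial_n$ involves no further choices. A point of $\mc{M}(\mc{B}_n)$ is just a factorization $\partial_n\to X_n\to\WW_n$ of the natural map through a Weil-Moore anima for $\WW_n$. The next result is the arithmetic input which lets us compare such factorizations.

\begin{proposition}\label{relative}
Let $A$ be a compact $W_{\QQ,S_n}$-module.
\begin{enumerate}
\item The condensed groups $H^i(X_n,\partial_n;A)$ are compact, and they vanish for $i\geq4$.
\item If $A$ is connected, then $H^3(X_n,\partial_n;A)=0$.
\item We have $H^2(X_n,\partial_n;\TT)=(\QQ^\times)^\vee$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $h^i(A)=H^i(X_n,\partial_n;A)$. First take $A=I_H$, where $H=W_{L,S_n}$. Put
$$J=\mathbb{A}_L^\times/\prod_{u\notin S_n}L_u^1=\prod_{u\in S_n}L_u^\times\times\bigoplus_{u\notin S_n}\ZZ.$$
By (F1) and (F3), both $(X_n)_H$ and $(\partial_n)_H$ have condensed $\TT$-cohomology only in degrees $0$ and $1$. In degree $0$ the restriction map is the diagonal $\TT\to\prod_u\TT$. In degree $1$ it is $C_{L,S_n}^\vee\to J^\vee$.

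The group $L^\times$ is discrete in the ideles, and it meets the compact group $\prod_{u\notin S_n}L_u^1$ trivially. So it is a discrete subgroup of $J$, with quotient $C_{L,S_n}$. Hence
$$h^1(I_H)=\Big(\prod_u\TT\Big)/\TT,\qquad h^2(I_H)=(L^\times)^\vee,$$
and the other $h^i(I_H)$ vanish. All of these groups are compact. In particular we have 3.

By Lemma \ref{modules}, a general $A$ has a resolution $0\to A\to I^0\to I^1\to\cdots$ by products of modules $I_H$. This gives a first quadrant spectral sequence $h^b(I^a)\Rightarrow h^{a+b}(A)$ whose terms are compact. So $h^i(A)$ is compact. For $i\geq4$ its underlying group vanishes, by (F3) applied to $X_n$ and to the components of $\partial_n$. This proves 1.

It follows that $h^3$ is right exact, and it preserves products. By Lemma \ref{modules}, it suffices to prove 2 for $A=I'_H$. Since $h^3(I_H)=0$, we have $h^3(I'_H)=\varprojlim^1h^2(I_H)$. This vanishes because $h^2(I_H)$ is compact.
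\end{proof}

\begin{corollary}\label{level}
The anima $\mc{M}(\mc{B}_n)$ is nonempty and connected. For two of its points $X_n$ and $X'_n$, let $E_n$ be the anima of isomorphisms between them. Then $\pi_0E_n$ is a torsor under the compact group
$$A_n=H^2(X_n,\partial_n;\pi_2X'_n).$$
\end{corollary}
\begin{proof}
Points exist by (F3) and (F4). By Lemma \ref{basic}, $E_n$ is the anima of all maps $X_n\to X'_n$ under $\partial_n$ and over $\WW_n$. We build such a map along the Postnikov tower of $X'_n$. The obstruction to passing from stage $k-1$ to stage $k$ lies in $H^{k+1}(X_n,\partial_n;\pi_kX'_n)$. When it vanishes, the homotopy classes of lifts form a torsor under $H^k(X_n,\partial_n;\pi_kX'_n)$.

By Corollary \ref{connected} and Proposition \ref{relative}, the first group vanishes for all $k\geq2$, and the second vanishes for all $k\geq3$. So beyond stage $2$, the maps in the tower of anima of lifts have nonempty connected fibers. Their connectivity tends to infinity, since relative cohomology vanishes above degree $3$. Therefore $\pi_0E_n$ is the set of homotopy classes of lifts at stage $2$.
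\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{reduce} and Corollary \ref{level}, $\mc{M}(\mc{N})$ is the limit of a tower of nonempty connected anima. So it is nonempty.

Let $X$ and $X'$ be two of its points, with values $X_n$ and $X'_n$ at $(\QQ,S_n)$. By Proposition \ref{reduce}, the anima of isomorphisms from $X$ to $X'$ is the limit of a tower with terms $E_n$. The map
\begin{equation}\label{surj}
\pi_0\varprojlim_nE_n\to\varprojlim_n\pi_0E_n
\end{equation}
is surjective, so it suffices to show that its target is nonempty.

We first identify the transition maps. Let $E_n^+$ be the anima of maps $X_{n+1}\to X'_n$ under $\partial_{n+1}$ and over $\WW_n$. We have $X_{n+1}\sqcup_{\partial_{n+1}}\partial_n=P(S_{n+1},S_n)$. So by property 3, the pullback
$$H^i(X_n,\partial_n;A)\to H^i(X_{n+1},\partial_{n+1};A)$$
is bijective for every compact $W_{\QQ,S_n}$-module $A$. Being a continuous bijection of compact groups, it is a topological isomorphism. By Lemma \ref{test}, precomposition with $X_{n+1}\to X_n$ is an isomorphism $E_n\simeq E_n^+$. An isomorphism of systems on $\mc{N}_{n+1}$ is natural for the morphism $(\QQ,S_{n+1})\to(\QQ,S_n)$. Hence the transition map $E_{n+1}\to E_n\simeq E_n^+$ is postcomposition with $X'_{n+1}\to X'_n$.

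By naturality of obstruction theory, the map $\pi_0E_{n+1}\to\pi_0E_n$ is therefore equivariant for the continuous homomorphism
$$A_{n+1}\to H^2(X_{n+1},\partial_{n+1};\pi_2X'_n)\simeq A_n.$$
Give $\pi_0E_n$ the topology of an $A_n$-torsor. We obtain a tower of nonempty compact Hausdorff spaces and continuous maps, and its limit is nonempty.
\end{proof}

The cohomology of $X_{K,\emptyset}$ stated in the introduction follows from Proposition \ref{fill} and (F1).

\begin{example}
By Minkowski's theorem $W_{\QQ,\{\infty\}}$ is connected, so it equals $C_{\QQ,\{\infty\}}=\RR_{>0}$. Thus $X_{\QQ,\{\infty\}}=B\RR_{>0}$. By \cite[Examples 3.19 and 7.8]{Cl}, we have $X_\RR=Y\times B\RR_{>0}$, where $Y$ is compact and has a map to $|\RP^2|$ which is an isomorphism on integral cohomology. Both $Y$ and $|\RP^2|$ have the real cohomology of a point, so this map is an isomorphism on condensed $\TT$-cohomology too. It follows that
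$$P(\{\infty\},\emptyset)=\Sigma Y\times B\RR_{>0}\to\Sigma|\RP^2|\times B\RR_{>0}$$
is a compact equivalence. The anima $\Sigma|\RP^2|$ is simply connected and has finite homotopy groups, so the target is almost compact. It is therefore $X_{\QQ,\emptyset}$.
\end{example}

\begin{remark}\label{charp}
Enlarge $\mc{N}$ by the number rings $R$ of positive characteristic from \cite[Remark 5.25]{Cl}. A morphism $R\to(K,S)$ is a finite place $v\notin S$ together with a homomorphism from its residue field to $R$, and there are no morphisms in the other direction. Choose any extension of the functor of Weil groupoids to the larger category.

Each morphism $R\to(K,S)$ factors universally through $\mc{O}_v$. So the objects $\mc{O}_E$ are coinitial among the objects of $\mc{N}$ under $R$, and on them $X$ agrees with $\WW$. Hence the right Kan extension of $X$ relative to $\tau$ has value $\WW_R$ at $R$. This is the Weil-Moore anima of $R$, since $W_R$ is totally disconnected. As in Proposition \ref{reduce}, it follows that $X$ extends to the larger category, uniquely up to contractible choice.
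\end{remark}

\section{The limits of uniqueness and functoriality}

It remains to prove the three parts of Theorem \ref{sharp}.

\begin{proof}[Proof of part 1]
Let $E$ be a local field, and let $H\subset G_E$ be the open subgroup attached to a finite extension $E'$. By (F3), the functor $H^2(X_E;-)$ on compact $G_E$-modules is right exact, preserves products, and kills $I_H$. Moreover
$$H^2(X_E;I'_H)={\varprojlim}^1H^1(X_{E'};\TT)=\on{Ext}\big(\QQ,(E'^\times)^\vee\big),$$
with Ext taken in abstract abelian groups.

If $E$ is nonarchimedean, then $E'^\times$ is the product of a finite group with $\ZZ\times\ZZ_p^d$. Its dual is the sum of a finite group and a divisible group, so the Ext group vanishes. By Lemma \ref{modules}, $H^2(X_E;A)=0$ for every connected compact $G_E$-module $A$. (For tori, compare \cite{Ra}.) This applies to $A=\pi_2X_{K,S}$ by Corollary \ref{connected}, and (F4) gives the uniqueness.

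Now take $E=\RR$. By Theorem \ref{general} and Proposition \ref{rational}, we have
$$(\pi_2X_\QQ)^\vee\simeq\Phi_2(\Lambda_\infty)\oplus\QQ[\Delta]^{(\NN)}$$
as $\Delta$-modules. The tower $(\Pi_i)$ from the proof of Proposition \ref{integral} exhibits the first summand as a colimit of $\Delta$-lattices along split injections. Its dual is thus a product of tori, and by Lemma \ref{modules} it contributes nothing to $H^2$. Since $(\CC^\times)^\vee=\ZZ\oplus\RR$, we get
$$H^2(X_\RR;\pi_2X_\QQ)\simeq\on{Ext}(\QQ,\ZZ)^\NN\simeq(\widehat{\ZZ}/\ZZ)^\NN.$$
We conclude by (F4).
\end{proof}

\begin{proof}[Proof of part 2]
The claim is that $\pi_1\mc{M}(\mc{N})$ is uncountable. Take $X'=X$ in \eqref{surj}. The target is then in bijection with $\varprojlim_nA_n$, so it suffices to show that this group is uncountable.

By Proposition \ref{rational}, there are an invariant element $q\in(\pi_2X_\QQ)^\vee$ and an invariant homomorphism $(\pi_2X_\QQ)^\vee\to\QQ$ which sends $q$ to $1$. We saw in the proof of Proposition \ref{reduce} that $X_\QQ=\varprojlim X_n$. So $q$ comes from an invariant element of $(\pi_2X_{n_0})^\vee$ for some $n_0$. Dually, for $n\geq n_0$ we get compatible maps $\Sol\to\pi_2X_n\to\TT$ whose composite is the natural projection. By Proposition \ref{relative}, these induce maps
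$$(\QQ^\times\otimes\QQ)^\vee\to\varprojlim_nA_n\to(\QQ^\times)^\vee$$
whose composite is the natural one. Its image is the identity component of $(\QQ^\times)^\vee$, which is uncountable.
\end{proof}

The last part is in the spirit of Carlsson's negative solution to Steenrod's problem on equivariant Moore spaces \cite{Ca}. It is much easier, because Weil groupoids have no basepoint. The argument is the classical one which shows that the Euler class of an oriented $2$-sphere bundle is killed by $2$.

\begin{proof}[Proof of part 3]
Let $\Gamma=(\ZZ/3)^2$. Push out the Heisenberg group of order $27$ along $\mu_3\subset\CC^\times$. This gives a central extension $\widetilde{\Gamma}$ of $\Gamma$ by $\CC^\times$. The map $B\widetilde{\Gamma}\to B\Gamma$ encodes an action of $\Gamma$ on its fiber $B\CC^\times=\WW_\CC$. By \cite[Corollary 6.19]{Cl}, this is the same as an action on the refined class formation of $\CC$.

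Let $x$ generate $H^2(B\CC^\times;\ZZ)$. The group $H^2(B\widetilde{\Gamma};\ZZ)$ consists of the characters of the maximal compact subgroup of $\widetilde{\Gamma}$. None of them restricts to a faithful character of the circle, because $\mu_3$ consists of commutators. So in the Serre spectral sequence, $e=d_3x$ is a nonzero element of the $3$-group $H^3(\Gamma;\ZZ)$.

Suppose that the action lifts to $X_\CC$. By Lemma \ref{torus}, we have $H^\ast(X_\CC;\ZZ)=\ZZ[x]/(x^2)$. Consider the spectral sequence of $X_\CC/\Gamma\to B\Gamma$. It has $E_2=E_3$, and $d_3x=e$ by naturality. Hence
$$0=d_3(x^2)=2ex\in E_3^{3,2}=H^3(\Gamma;\ZZ)\cdot x.$$
So $2e=0$, which is a contradiction.
\end{proof}

\end{document}
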